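\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\Bo}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\ep}{{\boldsymbol\varepsilon}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\fund}{\mathrm{fund}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{First order difference operators and wall-crossing formulas for handsaw quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two functional equations of Ohkawa and Shiraishi for $K$-theoretic integrals over handsaw quiver varieties of type $A_1$. These are the Kajihara transformation and the trigonometric transformation of Langer--Schlosser--Warnaar and Halln\"as--Langmann--Noumi--Rosengren, extended to unequal ranks. In both cases the two sides are obtained from one and the same function of two commuting first order $q$-difference operators. The proof uses residues of rational functions of one variable, the $q$-binomial theorem, and triangular matrices.
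\end{abstract}

\section{Introduction}

\subsection{Handsaw quiver variety of type $A_1$}

Handsaw quiver varieties (see Nakajima \cite{N}) parametrize stable representations of certain framed quivers. We recall type $A_1$, with the conventions of Ohkawa and Shiraishi \cite{OS}.

Fix $r_0,r_1\ge0$, and put $J_0=\{1,\dots,r_0\}$ and $J_1=\{r_0+1,\dots,r_0+r_1\}$. Let $\mathbb T$ be the torus with coordinates $q$ and $e_\alpha,\mu_\alpha$ $(\alpha\in J_0\cup J_1)$. We identify a $\mathbb T$-module with its character. For $W_i=\sum_{\alpha\in J_i}e_\alpha$ and $V=\C^n$, consider triples
\[
(B,z,w)\in q\End(V)\oplus\Hom(W_0,V)\oplus q\Hom(V,W_1).
\]
Let $M^-(n)$ be the quotient by $\mathrm{GL}(V)$ of the locus where the image of $z$ generates $V$ under $B$. Let $M^+(n)$ be the quotient of the locus where $\ker w$ contains no non-zero $B$-invariant subspace. Both are smooth, and $V$ descends to a tautological bundle $\V$. The adjoint and fundamental matter classes are
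\begin{align*}
\Lambda_{\adj}&=TM^\pm(n)=(q-1)\V^\vee\V+W_0^\vee\V+q\V^\vee W_1,\\
\Lambda_{\fund}&=\sum_{\alpha\in J_0}\frac{\mu_\alpha}{q}\,\V+\sum_{\alpha\in J_1}\frac{q}{\mu_\alpha}\,\V^\vee .
\end{align*}

For a sum $\Lambda$ of weights $s$, put $\Eu^t(\Lambda)=\prod_s(1-t/s)$ and $\Eu=\Eu^t|_{t=1}$. There are finitely many $\mathbb T$-fixed points, and the $K$-theoretic integral is given by the localization formula \cite{T}:
\[
\int^{[K]}_{M}\Eu^t(\Lambda)=\sum_{o\in M^{\mathbb T}}\frac{\Eu^t(\Lambda|_o)}{\Eu(T_oM)}.
\]
The partition functions are
\[
Z_{\pm\adj}=\sum_{n\ge0}p^n\int^{[K]}_{M^\pm(n)}\Eu^t(\Lambda_{\adj}),\qquad
Z_{\pm\fund}=\sum_{n\ge0}p^n\int^{[K]}_{M^\pm(n)}\Eu(\Lambda_{\fund}).
\]

All parameters are indeterminates, and all series are formal in $p$. We write $(u;q)_k=\prod_{l=0}^{k-1}(1-q^lu)$ and $(u;q,t)_\infty=\prod_{l,m\ge0}(1-q^lt^mu)$. Infinite products are read as power series in $u$ over $\Q(q,t)$. The $q$-Borel transformation is $\Bo\,p^n=q^{n(n+1)/2}p^n$.

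The main results of \cite{OS}, stated there in \S1.3 and again in \S5.2 and \S5.4, are the following two theorems.

\begin{thm}\label{thm:adj}
For all $r_0,r_1\ge0$,
\[
Z_{+\adj}=\frac{(qt^{r_0}p;q,t)_\infty\,(t^{r_1+1}p;q,t)_\infty}{(t^{r_0+1}p;q,t)_\infty\,(qt^{r_1}p;q,t)_\infty}\;Z_{-\adj}.
\]
\end{thm}

\begin{thm}\label{thm:fund}
For all $r_0,r_1\ge0$,
\[
\Bo^{-1}Z_{+\fund}=\frac{\bigl(-p\prod_{\alpha\in J_1}e_\alpha\mu_\alpha;q\bigr)_\infty}{\bigl(-p\prod_{\alpha\in J_0}q/(e_\alpha\mu_\alpha);q\bigr)_\infty}\;\Bo^{-1}Z_{-\fund}.
\]
\end{thm}

We prove them by a common method. The coefficient of $p^1$ in either theorem is the residue theorem for one rational function. We write it as $D_+\cdot1=D_-\cdot1$, where $D_+$ and $D_-$ are commuting first order $q$-difference operators. Then
\[
P(D_+)\cdot1=P(D_-)\cdot1
\]
for every polynomial $P$, and it remains to choose $P$. For Theorem \ref{thm:adj} it is an interpolation polynomial. For Theorem \ref{thm:fund} it is the $q$-exponential, taken term by term.

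\subsection{Multiple basic hypergeometric series}

Theorem \ref{thm:fund} is Kajihara's Euler transformation \cite{K}. For $r_0=r_1$, Theorem \ref{thm:adj} is the trigonometric case of \cite[Cor.~4.3]{LSW} and \cite[(6.7)]{HLNR}. Its extension to $r_0\neq r_1$ is due to Noumi (see \cite[\S1.3]{OS}).

Several proofs are known. Ohkawa and Shiraishi first establish a wall-crossing formula for general framed quivers by Mochizuki's enhanced master spaces. They then evaluate its coefficients, and use Noumi's limit argument for unequal ranks. The proofs in \cite{K,KN,LSW,HLNR} begin with an identity for sums over subsets, coming from the Cauchy determinant or from the higher Macdonald--Ruijsenaars operators, and apply multiple principal specialization. Belousov, Derkachov, Kharchev and Khoroshkin \cite{BDKK} prove the case $r_0=r_1$ of Theorem \ref{thm:adj} by cancelling one family of poles in pairs and treating a second family by induction. Hwang, Yi and Yoshida \cite{HYY,Y} classify the iterated residues of an $n$-fold contour integral.

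The proof below needs none of these steps. It treats all ranks at once, and the same two lemmas serve both theorems. The general wall-crossing formula of \cite[\S3]{OS} is neither used nor reproved, and we do not treat the elliptic identities of \cite{KN,LSW,HLNR}.

The ingredients have the following antecedents.
\begin{itemize}
\item In the adjoint case, $D_+\cdot1=D_-\cdot1$ is Macdonald's first order kernel identity. Combining it with triangularity and distinct eigenvalues is his idea \cite[VI.3--4]{Mac}.
\item Noumi and Sano \cite{NS} read a special case of Kajihara's formula as a kernel identity for higher order operators. They relate those operators to Macdonald's by comparing coefficients of shifts, as we do in Lemma \ref{lem:rec}.
\item Up to a gauge factor and a change of parameter, our adjoint operators $K^\pm_n$ are essentially those that Dinkins \cite{D} introduced and diagonalized on Macdonald polynomials.
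\item The sum evaluated in Lemma \ref{lem:rec}(b) goes back to Milne \cite{Mi}. Formulas for products of such first order operators are familiar from difference realizations of quantum affine algebras (see \cite{Ts}). The binomial formula for $q$-commuting variables is Sch\"utzenberger's \cite{S}.
\end{itemize}
We claim no novelty for the operators or their eigenvalues. Our contribution is the direct reduction of both theorems to degree one, and every property of the operators that it needs is proved here. Apart from localization, we quote only the $q$-binomial theorem \cite[\S1.3]{GR}
\begin{equation}\label{qbinom}
\sum_{k\ge0}\frac{(a;q)_k}{(q;q)_k}u^k=\frac{(au;q)_\infty}{(u;q)_\infty}.
\end{equation}

Section 2 computes the contributions of the fixed points. Section 3 introduces the difference operators and proves the two lemmas. Section 4 deduces the theorems.

\section{Partition functions}

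\subsection{Setting}

For $1\le i\le r_1$ and $1\le j\le r_0$, put
\[
x_i=qe_{r_0+i},\qquad a_i=\mu_{r_0+i}/q,\qquad y_j=1/e_j,\qquad b_j=q/\mu_j .
\]
Then
\begin{equation}\label{duals}
\begin{aligned}
\Lambda_{\adj}^\vee&=(q^{-1}-1)\V\V^\vee+\V\sum_i x_i^{-1}+\V^\vee\sum_j y_j^{-1},\\
\Lambda_{\fund}^\vee&=\V\sum_i a_i+\V^\vee\sum_j b_j .
\end{aligned}
\end{equation}
By the \emph{mirror} of a formula we mean the result of exchanging $(r_1,x,a)$ with $(r_0,y,b)$. The classes \eqref{duals} are unchanged if we take the mirror and exchange $\V$ with $\V^\vee$.

To handle both matter classes together, we define
\begin{equation}\label{f}
f(u;x)=g(u)\prod_{i=1}^{r_1}\varphi\Bigl(\frac u{x_i}\Bigr)\prod_{j=1}^{r_0}\varphi\Bigl(\frac1{y_ju}\Bigr),
\end{equation}
with $\varphi$ and $g$ as in the table below. The table also lists $\rho=\lim_{u\to1}(1-u)\varphi(u)$, $c_+=f(\infty;x)$ and $c_-=f(0;x)$.
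\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|ccccc}
&\varphi(u)&g(u)&\rho&c_+&c_-\\ \hline
\adj&\dfrac{1-tu}{1-u}&1&1-t&t^{r_1}&t^{r_0}\\
\fund&\dfrac1{1-u}&\prod_i(1-a_iu)\prod_j(1-b_j/u)&1&\prod_ia_ix_i&\prod_jb_jy_j
\end{array}
\]
The factor $g$ does not depend on $x$ or $y$, and the mirror of $f(u;x)$ is $f(1/u;x)$.

\subsection{Combinatorial description}

For $\bk\in\Z_{\ge0}^{r_1}$ we write $|\bk|=\sum_ik_i$ and $q^{\bk}x=(q^{k_i}x_i)_i$, and we set
\begin{equation}\label{C}
V_\bk(x)=\{q^lx_i\mid 1\le i\le r_1,\ 0\le l<k_i\},\qquad
C^+_\bk(x)=\prod_{s\in V_\bk(x)}f(s;q^\bk x).
\end{equation}
For $\bk\in\Z_{\ge0}^{r_0}$, we define $C^-_\bk$ by the mirror formula.

\begin{prop}\label{prop:fixed}
For either matter class, $Z_\pm=\sum_\bk p^{|\bk|}C^\pm_\bk$.
\end{prop}

\begin{proof}
A point of $M^-(n)$ is an $n$-dimensional quotient $V$ of the $\C[B]$-module $\C[B]\otimes W_0$, together with a map $w$. At a fixed point the kernel is $\mathbb T$-invariant. The weights $q^{-l}e_j$ $(l\ge0)$ of $\C[B]\otimes W_0$ are distinct, so the kernel is $\bigoplus_jB^{k_j}\C[B]\otimes e_j$ for some $\bk$ with $|\bk|=n$. Moreover $w=0$, because $qV^\vee W_1$ has no trivial weight. Conversely, each such point is fixed. At this point $V^\vee$ has the weights $q^ly_j$ with $0\le l<k_j$.

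The same argument applies to the transposed triple, and shows that the fixed points of $M^+(n)$ are indexed by $\bk\in\Z_{\ge0}^{r_1}$ with $|\bk|=n$, the weights of $V$ being the elements of $V_\bk(x)$. By \eqref{duals}, $Z_-$ is therefore the mirror of $Z_+$.

At the point $\bk$ of $M^+(n)$, put $X=q^\bk x$. Then $(q^{-1}-1)V^\vee=\sum_i(X_i^{-1}-x_i^{-1})$, so
\[
T^\vee_\bk M^+(n)=V\sum_iX_i^{-1}+V^\vee\sum_jy_j^{-1}.
\]
Hence $\Eu^t(T_\bk M^+(n))=\prod_{s\in V_\bk(x)}\prod_i(1-ts/X_i)\prod_j(1-t/(y_js))$. By \eqref{duals} we also have $\Eu(\Lambda_{\fund}|_\bk)=\prod_{s\in V_\bk(x)}g(s)$. Dividing either product by $\Eu(T_\bk M^+(n))$ gives $C^+_\bk$.
\end{proof}

\begin{rem}
We work only with \eqref{C}, but let us recover the usual hypergeometric forms. In the adjoint case, collecting the factors of \eqref{C} gives
\[
Z_{+\adj}=\sum_\bk(t^{r_0}p)^{|\bk|}\prod_{i,h=1}^{r_1}\frac{(tq^{-k_h}x_i/x_h;q)_{k_i}}{(q^{-k_h}x_i/x_h;q)_{k_i}}\prod_{i,j}\frac{(x_iy_j/t;q)_{k_i}}{(x_iy_j;q)_{k_i}} .
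\]
In the fundamental case, put $\Delta(x)=\prod_{i<h}(x_i-x_h)$, $n=|\bk|$ and $X=q^\bk x$. Then
\[
\prod_{i,h}(q^{-k_h}x_i/x_h;q)_{k_i}=(-1)^nq^{-n(n+1)/2}\frac{\Delta(x)}{\Delta(X)}\prod_{i,h}(qx_i/x_h;q)_{k_i}.
\]
Indeed, when $\bk$ is reached by raising the $i$-th entry by one, both sides are multiplied by $-q^{-n}\prod_h(1-X_i/x_h)\prod_{h\ne i}(X_i/q-X_h)/(X_i-X_h)$. This gives Kajihara's series
\[
\Bo^{-1}Z_{+\fund}=\sum_\bk(-c_-p)^{|\bk|}\frac{\Delta(q^\bk x)}{\Delta(x)}\prod_{i,h=1}^{r_1}\frac{(a_hx_i;q)_{k_i}}{(qx_i/x_h;q)_{k_i}}\prod_{i,j}\frac{(x_i/b_j;q)_{k_i}}{(x_iy_j;q)_{k_i}} .
\]
The formulas for $Z_-$ are the mirrors of these.
\end{rem}

\section{Difference operators}

Let $T_{x_i}$ and $T_{y_j}$ be the shifts $x_i\mapsto qx_i$ and $y_j\mapsto qy_j$, acting on rational functions of $x,y$ over $\Q(q,t,a,b)$. Write $T_x^\bk=\prod_iT_{x_i}^{k_i}$, and similarly $T_y^\bk$. We attach a shift to each fixed point:
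\[
K_n^+=\sum_{|\bk|=n}C^+_\bk\,T_x^\bk,\qquad K_n^-=\sum_{|\bk|=n}C^-_\bk\,T_y^\bk,\qquad K^\pm(p)=\sum_{n\ge0}p^nK^\pm_n .
\]
Proposition \ref{prop:fixed} says that $Z_\pm=K^\pm(p)\cdot1$. Put $\gamma=\varphi(q^{-1})/\rho$, and define
\[
U_\pm=\gamma^{-1}K_1^\pm,\qquad D_\pm=c_\pm+U_\pm .
\]
We denote the $i$-th unit vector by $\ep_i$. The coefficients of $K_1^\pm$ are
\begin{equation}\label{C1}
C^+_{\ep_i}=\varphi(q^{-1})\,g(x_i)\prod_{h\ne i}\varphi\Bigl(\frac{x_i}{x_h}\Bigr)\prod_j\varphi\Bigl(\frac1{x_iy_j}\Bigr)
\end{equation}
and their mirrors.

\subsection{Wall-crossing in degree one}

\begin{lem}\label{lem:one}
For either matter class, the following hold.\\
(a) The operator $D_\mp$ commutes with every $K^\pm_n$, and $D_+D_-=D_-D_+$.\\
(b) For every $n\ge0$, we have $D_+^n\cdot1=D_-^n\cdot1$.
\end{lem}

\begin{proof}
(a) The variable $y_j$ enters $C^+_\bk$ only through $\prod_{s\in V_\bk(x)}\varphi(1/(sy_j))$. The variables $x$ enter $C^-_{\ep_j}$ only through $\prod_i\varphi(1/(x_iy_j))$. Telescoping gives
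\[
\frac{T_{y_j}(C^+_\bk)}{C^+_\bk}=\prod_i\frac{\varphi(1/(q^{k_i}x_iy_j))}{\varphi(1/(x_iy_j))}=\frac{T_x^\bk(C^-_{\ep_j})}{C^-_{\ep_j}} .
\]
This says that $C^+_\bk T_x^\bk$ commutes with $C^-_{\ep_j}T_{y_j}$. Since $c_-$ does not involve $x$, it follows that $K^+_n$ commutes with $D_-$. The mirror statement is proved in the same way. Finally $c_+$ does not involve $y$, so $D_+=c_++\gamma^{-1}K^+_1$ commutes with $D_-$.

(b) By \eqref{f} and \eqref{C1}, the residues of $f(u;x)\,du/u$ at $u=x_i$, $1/y_j$, $0$, $\infty$ are
\[
-C^+_{\ep_i}/\gamma,\qquad C^-_{\ep_j}/\gamma,\qquad c_-,\qquad -c_+,
\]
and there are no other poles. Their sum vanishes, which means $D_+\cdot1=D_-\cdot1$. By (a) and induction,
\[
D_+^n\cdot1=D_+^{n-1}D_-\cdot1=D_-D_+^{n-1}\cdot1=D_-^n\cdot1.\qedhere
\]
\end{proof}

\subsection{Recursions}

\begin{lem}\label{lem:rec}
Let $n\ge1$.\\
(a) In the adjoint case, $U_\pm K^\pm_{n-1}=K^\pm_{n-1}U_\pm$.\\
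(b) In the fundamental case, $U_\pm K^\pm_{n-1}=(1-q^{-n})K^\pm_n$.
\end{lem}

\begin{proof}
By symmetry it suffices to take the sign $+$. Fix $\bk$ with $|\bk|=n$, and put $X=q^\bk x$ and $I=\{i\mid k_i>0\}$. The coefficients of $T_x^\bk$ in $U_+K^+_{n-1}$ and in $K^+_{n-1}U_+$ are $C^+_\bk\sum_{i\in I}L_i$ and $C^+_\bk\sum_{i\in I}R_i$ respectively, where
\[
L_i=\frac{C^+_{\ep_i}(x)\,C^+_{\bk-\ep_i}(q^{\ep_i}x)}{\gamma\,C^+_\bk(x)},\qquad
R_i=\frac{C^+_{\bk-\ep_i}(x)\,C^+_{\ep_i}(q^{-\ep_i}X)}{\gamma\,C^+_\bk(x)} .
\]
By \eqref{C}, $C^+_{\bk-\ep_i}(q^{\ep_i}x)$ is the product $C^+_\bk(x)$ with the factor for $s=x_i$ omitted. Likewise $C^+_{\ep_i}(q^{-\ep_i}X)=f(X_i/q;X)$ is the factor of $C^+_\bk(x)$ for $s=X_i/q$. Therefore
\begin{align*}
L_i&=\frac1\gamma\,\frac{f(x_i;q^{\ep_i}x)}{f(x_i;X)}
=\rho\,\frac{\prod_{h\ne i}\varphi(x_i/x_h)}{\prod_h\varphi(x_i/X_h)},\\
R_i&=\frac1\gamma\prod_{s\in V_{\bk-\ep_i}(x)}\frac{\varphi(qs/X_i)}{\varphi(s/X_i)}
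=\rho\,\frac{\prod_{h\ne i}\varphi(X_h/X_i)}{\prod_h\varphi(x_h/X_i)},
\end{align*}
the last step by telescoping. Now consider
\[
G(u)=\prod_{h=1}^{r_1}\frac{\varphi(u/x_h)}{\varphi(u/X_h)} .
\]
The factors with $h\notin I$ equal $1$. We have $G(0)=1$, and for $i\in I$ the residue of $G(u)\,du/u$ at $x_i$ is $-L_i$.

(a) Here $G(\infty)=1$, and the remaining poles of $G$ are $X_i/t$ with $i\in I$. Since $\varphi(v)\varphi(1/(tv))=t$, we can write
\[
G(u)=\prod_h\frac{\varphi(X_h/(tu))}{\varphi(x_h/(tu))} .
\]
So the residue of $G(u)\,du/u$ at $X_i/t$ is $R_i$. The residue theorem gives $\sum_{i\in I}L_i=\sum_{i\in I}R_i$.

(b) Here $G(\infty)=q^{-n}$, and $G$ has no further poles. The residue theorem gives $\sum_{i\in I}L_i=1-q^{-n}$.
\end{proof}

\section{Wall-crossing formulas}

\subsection{Adjoint matter theory}

Put
\[
E(p)=\frac{(qp;q)_\infty}{(tp;q)_\infty},\qquad E_m(p)=\prod_{i=1}^mE(t^{i-1}p).
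\]
Since $\varphi(q^{-l})=t(1-q^l/t)/(1-q^l)$, formula \eqref{qbinom} gives
\begin{equation}\label{E}
E(p)=\sum_{k\ge0}p^k\prod_{l=1}^k\varphi(q^{-l}).
\end{equation}
We normalize the operators by $\widetilde K^+=K^+(p)/E_{r_1}(p)$ and $\widetilde K^-=K^-(p)/E_{r_0}(p)$. From $(u;q,t)_\infty=(u;q)_\infty(tu;q,t)_\infty$ we get
\[
E_m(p)=\frac{(qp;q,t)_\infty\,(t^{m+1}p;q,t)_\infty}{(tp;q,t)_\infty\,(qt^mp;q,t)_\infty}.
\]
Thus Theorem \ref{thm:adj} is the assertion $\widetilde K^+\cdot1=\widetilde K^-\cdot1$.

\begin{proof}[Proof of Theorem \ref{thm:adj}]
The $c_\pm$ are constants. So by Lemmas \ref{lem:one}(a) and \ref{lem:rec}(a), each of $\widetilde K^\pm$ commutes with both $D_+$ and $D_-$. We compare Taylor expansions, on which all these operators act triangularly.

Put $x_0=y_0=1$, and take $x_{i-1}/x_i$ $(1\le i\le r_1)$ and $y_{j-1}/y_j$ $(1\le j\le r_0)$ as coordinates. Let $A$ be the ring of rational functions over $\Q(q,t)$ that are regular at the origin of these coordinates, and let $\mm$ be its maximal ideal. Then $x_h/x_i\in\mm$ for $h<i$, and $1/(x_iy_j)\in\mm$ for $i,j\ge1$. As $\varphi(0)=1$ and $\varphi(\infty)=t$, formula \eqref{C} shows that $C^+_\bk\in A$ and
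\begin{equation}\label{lead}
C^+_\bk\equiv\prod_{i=1}^{r_1}\Bigl(t^{(i-1)k_i}\prod_{l=1}^{k_i}\varphi(q^{-l})\Bigr)\pmod\mm .
\end{equation}
The mirror statement holds for $C^-_\bk$.

Fix $N\ge1$. The monomials of degree less than $N$ in the coordinates, ordered by degree, form a finite basis of $A/\mm^N$. Write them as $x^\lambda y^\nu$ with $\lambda\in\Z^{r_1}$ and $\nu\in\Z^{r_0}$, and extend $\lambda$ and $\nu$ by zeros to infinite sequences. In this basis the shifts are diagonal, and multiplication by an element of $\mm$ is strictly triangular. Hence $D_\pm$ and $\widetilde K^\pm$ act on $A/\mm^N$ by triangular matrices. By \eqref{lead} and \eqref{E}, the diagonal entries of $D_+$ and $\widetilde K^+$ at $x^\lambda y^\nu$ are
\begin{align*}
d(\lambda)&=t^{r_1}+(1-t)\sum_{i=1}^{r_1}t^{i-1}q^{\lambda_i}=1+(1-t)\sum_{i\ge1}t^{i-1}(q^{\lambda_i}-1),\\
\kappa(\lambda)&=\prod_{i\ge1}\frac{E(t^{i-1}q^{\lambda_i}p)}{E(t^{i-1}p)} .
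\end{align*}
The final expressions do not involve $r_1$. So the diagonal entries of $D_-$ and $\widetilde K^-$ are $d(\nu)$ and $\kappa(\nu)$, with the same functions $d$ and $\kappa$.

Since $q$ and $t$ are independent, $d$ is injective on finitely supported integer sequences. This has two consequences. First, Lagrange interpolation gives a polynomial $P$ over $\Q(q,t)[[p]]$ such that $P(d(\lambda))=\kappa(\lambda)$ and $P(d(\nu))=\kappa(\nu)$ for every basis element $x^\lambda y^\nu$. Second, for a suitable $\theta\in\Q$, the matrix $D_++\theta D_-$ has distinct eigenvalues $d(\lambda)+\theta d(\nu)$.

The coefficient of each power of $p$ in $\widetilde K^\pm-P(D_\pm)$ commutes with $D_++\theta D_-$, so it is diagonalizable. It is also triangular with zero diagonal, so it vanishes. By Lemma \ref{lem:one}(b),
\[
\widetilde K^+\cdot1\equiv P(D_+)\cdot1=P(D_-)\cdot1\equiv\widetilde K^-\cdot1\pmod{\mm^N},
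\]
coefficient by coefficient in $p$. As $\bigcap_N\mm^N=0$, the theorem follows.
\end{proof}

\subsection{Fundamental matter theory}

Put $\exp_q(u)=\sum_{n\ge0}u^n/(q;q)_n$. It equals $1/(u;q)_\infty$ by \eqref{qbinom}.

\begin{proof}[Proof of Theorem \ref{thm:fund}]
Iterating Lemma \ref{lem:rec}(b), we find
\[
K_n^\pm=\frac{U_\pm^n}{\prod_{l=1}^n(1-q^{-l})}=q^{n(n+1)/2}\,\frac{(-U_\pm)^n}{(q;q)_n}.
\]
Hence $\Bo^{-1}Z_{\pm\fund}=\exp_q(-pU_\pm)\cdot1$.

Each $T_{x_i}$ multiplies $c_+=\prod_ia_ix_i$ by $q$, and each $T_{y_j}$ multiplies $c_-$ by $q$. Thus $U_\pm c_\pm=qc_\pm U_\pm$ as operators, and induction on $n$ gives
\[
\frac{(c_\pm+U_\pm)^n}{(q;q)_n}=\sum_{l+m=n}\frac{c_\pm^l}{(q;q)_l}\,\frac{U_\pm^m}{(q;q)_m}.
\]
The inductive step is the identity $(1-q^l)+q^l(1-q^m)=1-q^{l+m}$. Summing over $n$, we obtain $\exp_q(-pD_\pm)=\exp_q(-pc_\pm)\exp_q(-pU_\pm)$. Lemma \ref{lem:one}(b) now yields
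\[
\frac{\Bo^{-1}Z_{+\fund}}{(-pc_+;q)_\infty}=\exp_q(-pD_+)\cdot1=\exp_q(-pD_-)\cdot1=\frac{\Bo^{-1}Z_{-\fund}}{(-pc_-;q)_\infty}.
\]
Since $c_+=\prod_{\alpha\in J_1}e_\alpha\mu_\alpha$ and $c_-=\prod_{\alpha\in J_0}q/(e_\alpha\mu_\alpha)$, this is the theorem.
\end{proof}

\end{document}
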